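\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\bStr}{{}^{\mathrm b}\!\Str}
\newcommand{\bchi}{{}^{\mathrm b}\!\chi}
\newcommand{\Ldis}{L_{\mathrm{dis}}}

\begin{document}

\title[The trace formula for foliated flows]{A short proof and a correction of the trace formula for foliated flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

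\begin{abstract}
Let $\phi$ be a foliated flow, with simple closed orbits and transversely simple preserved leaves, for a transversely oriented foliation $\FF$ of codimension one on a closed manifold. \'Alvarez L\'opez, Kordyukov and Leichtnam defined a Lefschetz distribution of $\phi$ by means of a b-supertrace, and stated a trace formula for it when $\dim\FF$ is even. We compute that b-supertrace exactly with an integration by parts. When the preserved leaves are orientable surfaces, as in Deninger's program, a harmonic choice makes the boundary terms vanish, and the formula follows as stated. In general the printed statement is false: we give counterexamples with $\dim\FF$ equal to any positive even number. We prove the formula in all these dimensions after changing one renormalization rule. Only standard facts about heat kernels and Morse functions are used.
\end{abstract}

\maketitle
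\tableofcontents

\section{Introduction}

\subsection{Deninger's program}

Let $\FF$ be a foliation of codimension one on a closed manifold $M$, with $n=\dim\FF\ge1$. Let $\phi=\{\phi^t\}$ be a foliated flow, so that every $\phi^t$ sends leaves to leaves. Deninger conjectured that the action of $\phi$ on reduced leafwise cohomology has a distributional supertrace, equal to a sum of terms given by the closed orbits and the preserved leaves \cite{Den98,Den08}. The shape of this formula goes back to Guillemin \cite{Gui77}. Its model is the explicit formula of number theory, and in that analogy the leaves are Riemann surfaces.

\subsection{Case with no preserved leaves}

This case was solved by \'Alvarez L\'opez and Kordyukov \cite{AK02}. They averaged $\phi^{t*}e^{-u\Delta_\FF}$ against a test function of $t$, where $\Delta_\FF$ is the leafwise Laplacian. The supertrace of the result does not depend on $u$. It gives the cohomological side as $u\uparrow\infty$ and the dynamical side as $u\downarrow0$.

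\subsection{General case}

Preserved leaves are treated in the memoir \cite{AKL24} of \'Alvarez L\'opez, Kordyukov and Leichtnam. Its main result is a trace formula for even $n$ \cite[Theorem~1.3.10]{AKL24}. Their proof is the only one we know. It uses the structure theory of \cite{AKL22}, the analysis of \cite{AKL20}, the small b-calculus, and a separate paper on zeta invariants \cite{AKL21}, which rests in turn on the Bismut--Zhang comparison of analytic and combinatorial torsion \cite{BZ92}.

We give a direct proof that uses none of those results. It also shows that the statement needs a correction. The theorem holds exactly as printed when the preserved leaves are orientable surfaces (Theorem~\ref{t:trace}~(i)). In the stated generality it is false (Theorem~\ref{t:counter}), so we cannot prove it verbatim. We prove it for every even $n$, with the same hypotheses and the same right-hand side, after changing one renormalization rule in the left-hand side (Theorem~\ref{t:trace}~(ii)).

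\subsubsection{Ingredients of the trace formula}\label{s:ingredients}

We adopt the setting in which the theorem is stated \cite[Section~1.3.1]{AKL24}. The foliation is transversely oriented. The leaves preserved by $\phi$ are compact and finite in number, and $L$ always denotes one of them. The flow is transverse to $\FF$ on the complement $M^1$ of their union. Every $L$ has a neighborhood $(-\epsilon,\epsilon)_\rho\times L$ where
\[
T\FF=\ker(d\rho-\rho\,\eta_L)\;,\qquad\phi^t(\rho,y)=(e^{\varkappa_Lt}\rho,y)\;,
\]
for some closed real $1$-form $\eta_L$ on $L$ and some $\varkappa_L\in\R^\times$. There, the leafwise metric $g_\FF$ is the lift of a metric $g_L$. We are free to choose $g_L$. We are also free to choose $\eta_L$ in its cohomology class, because replacing $\rho$ with $e^h\rho$ adds $dh$ to $\eta_L$.

For a closed orbit $c$ with least period $\ell(c)$, and for $p\in c$ and $k\in\Z^\times=\Z\setminus\{0\}$, the determinant of $1-\phi_*^{k\ell(c)}$ on $T_p\FF$ is assumed to be nonzero. Its sign is denoted by $\epsilon_c(k)$.

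Let $\omega$ be the $1$-form on $M^1$ with kernel $T\FF$ and value $1$ on the generator of $\phi$. It is integrable and $\phi$-invariant, hence closed. Equip $M^1$ with the metric $\omega^2+g_\FF$, with the orbits orthogonal to the leaves. Every $L$ gives two \emph{ends} $(-\infty,r_0)_r\times L$ of $M^1$, where $r=\ln|\rho|$. On them,
\begin{equation}\label{end}
\omega=\varkappa_L^{-1}(dr-\eta_L)\;,\qquad\phi^t(r,y)=(r+\varkappa_Lt,y)\;.
\end{equation}
Adding a copy of $L$ at $r=-\infty$ to every end gives a compact manifold $\boldsymbol M$, with boundary-defining function $|\rho|$.

The \emph{b-integral} of a density on $M^1$ is the constant $a$ such that its integral over the complement of $\{r<-R\}$ is $a+bR+o(1)$ as $R\uparrow\infty$. The \emph{b-supertrace} $\bStr$ is the b-integral of the pointwise supertrace of a kernel on the diagonal \cite{Mel93}. Let $\bchi$ be the b-integral of $e(g_\FF)\,|\omega|$, where $e(\cdot)$ denotes the Euler density (zero if $n$ is odd). Set
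\[
\GG=\bchi\,\delta_0+\sum_c\ell(c)\sum_{k\in\Z^\times}\epsilon_c(k)\,\delta_{k\ell(c)}\;.
\]

\subsubsection{Witten's perturbed complexes}

A closed complex $1$-form $\beta$ on a Riemannian manifold defines $d_\beta=d+{\beta\wedge}$, its formal adjoint $\delta_\beta$, $D_\beta=d_\beta+\delta_\beta$ and $\Delta_\beta=D_\beta^2$. On $L$, for $z=\mu+i\lambda\in\C$ and $u>0$, let
\begin{align}
\zeta_L(z,u)&=\int_0^u\Str\big({\eta_L\wedge}\,\delta_{z\eta_L}e^{-v\Delta_{z\eta_L}}\big)\,dv\;,\notag\\
\langle Z_{L,\mu,u},f\rangle&=\frac1\pi\int_\R\zeta_L(\mu+i\lambda,u)\,\hat f(-\varkappa_L\lambda)\,d\lambda\;,\label{Z}
\end{align}
where $\hat f(\xi)=\int e^{-i\xi t}f(t)\,dt$. We will see that $Z_{L,\mu,u}$ is a finite measure on $\R$.

\subsubsection{Leafwise Witten's perturbed complexes}

Given real numbers $\mu=(\mu_L)_L$, take a real $w\in C^\infty(M^1)$ equal to $\mu_Lr$ on the ends of every $L$. On leafwise forms, let
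\[
d_w=e^{-w}d_\FF\,e^w\;,\qquad\phi_w^{t*}=e^{-w}\phi^{t*}e^w\;,
\]
and let $\delta_w$ and $\Delta_w$ be the leafwise adjoint and Laplacian of $d_w$. For $f\in C^\infty_{\mathrm c}(\R)$ and $0<u<\infty$, let
\[
P_{\mu,u,f}=\int_\R\phi_w^{t*}\,e^{-u\Delta_w}f(t)\,dt\;,\qquad\langle T_{\mu,u},f\rangle=\bStr P_{\mu,u,f}\;.
\]
Write $T_{\mu,\infty}=\lim_{u\uparrow\infty}T_{\mu,u}$ when the limit exists. The operator of \cite[Section~1.3.4]{AKL24} is the case where all $\mu_L$ equal one number $\mu$, and $e^w$ is the $\mu$th power of a boundary-defining function extending $|\rho|$.

\subsubsection{Main results leading to the trace formula}

The first result holds for every $n$ and all choices. It contains \cite[Theorems~1.3.7 and~1.3.8]{AKL24}.

\begin{thm}\label{t:exact}
$P_{\mu,u,f}$ is a smoothing b-pseudodifferential operator on $\boldsymbol M$, and
\begin{equation}\label{exact}
T_{\mu,u}=\GG+\sum_Le^{\mu_L\varkappa_Lt}\,Z_{L,\mu_L,u}\;.
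\end{equation}
In particular, $T_{\mu,u}$ is a Radon measure, and it tends to $\GG$ as $u\downarrow0$.
\end{thm}

\begin{thm}\label{t:surface}
If $L$ is an orientable surface and $\eta_L$ is harmonic for $g_L$, then $Z_{L,\mu,u}=0$ for all $\mu$ and $u$.
\end{thm}

The next result replaces the one that the memoir takes from \cite{AKL21}.

\begin{thm}\label{t:limit}
Let $n$ be even. We can choose $\eta_L$ and $g_L$ so that $Z_{L,\mu}=\lim_{u\uparrow\infty}Z_{L,\mu,u}$ exists for $|\mu|\gg0$, and $Z_{L,\mu}\to c_\pm\delta_0$ as $\mu\to\pm\infty$ for some constants $c_\pm$. Both limits hold in total variation. Any one of the numbers $c_+$, $c_-$ and $c_++c_-$ can be made zero. If $L$ is orientable, then $c_+=c_-$.
\end{thm}

\subsubsection{The Lefschetz distribution}

The definition in \cite[Section~1.3.6]{AKL24} is a sum
\[
\Ldis(\phi)=L_{K,K'}+L_{J,J'}\;.
\]
It is motivated by exact sequences for the conormal and dual-conormal leafwise reduced cohomologies \cite[Theorems~1.3.1--1.3.6]{AKL24}. Those sequences play no role in evaluating $\Ldis(\phi)$, and we neither use nor reprove them.

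The first summand is explicit. For $\varkappa_Lt>0$, the leaf $L$ is treated as conormal: one uses the currents $\delta^{(k)}(\rho)\varphi$, with $\varphi$ a form on $L$, on which $\phi^{t*}=e^{-(k+1)\varkappa_Lt}$. For $\varkappa_Lt<0$, it is treated as dual-conormal: one uses the jets $\rho^k\varphi$, on which $\phi^{t*}=e^{k\varkappa_Lt}$. Every $k\ge0$ gives a Witten's complex of $L$, with Euler characteristic $\chi(L)$. Both geometric series add up to $\chi(L)\,|e^{\varkappa_Lt}-1|^{-1}$. Accordingly $L_{K,K'}=\sum_L\chi(L)\,W_L$, where $W_L$ is a fixed extension of $|e^{\varkappa_Lt}-1|^{-1}$ to a distribution on $\R$.

For the second summand, the memoir takes all $\mu_L=\mu$ and sets
\begin{equation}\label{LJ}
L_J=\lim_{\mu\downarrow-\infty}T_{\mu,\infty}\quad\text{(conormal)}\;,\qquad
L_{J'}=\lim_{\mu\uparrow+\infty}T_{\mu,\infty}\quad\text{(dual-conormal)}\;.
\end{equation}
It asserts that $L_J=L_{J'}=\GG$ for suitable $\eta_L$ and $g_L$, and calls the common value $L_{J,J'}$.

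Our correction is to apply to the second summand the rule already used for the first one: $L$ is conormal when $\varkappa_Lt>0$ and dual-conormal when $\varkappa_Lt<0$. Precisely, let $\mu(s)_L=-s\sign\varkappa_L$, let $H$ be the Heaviside function with $H(0)=1/2$, and set
\begin{equation}\label{LJJ}
L_{J,J'}=\lim_{s\uparrow\infty}\big(H(t)\,T_{\mu(s),\infty}+H(-t)\,T_{-\mu(s),\infty}\big)\;.
\end{equation}

\begin{thm}\label{t:trace}
The formula
\[
\Ldis(\phi)=\sum_L\chi(L)\,W_L+\bchi\,\delta_0+\sum_c\ell(c)\sum_{k\in\Z^\times}\epsilon_c(k)\,\delta_{k\ell(c)}
\]
holds in the following cases.
\begin{enumerate}
\item[(i)] The preserved leaves are orientable surfaces, the metrics $g_L$ are arbitrary, and the forms $\eta_L$ are harmonic. Here the two limits~\eqref{LJ} and the limit~\eqref{LJJ} are all equal to $\GG$.
\item[(ii)] The number $n$ is even, $\eta_L$ and $g_L$ are suitably chosen, and $L_{J,J'}$ is defined by~\eqref{LJJ}.
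\end{enumerate}
\end{thm}

\begin{thm}\label{t:counter}
For every even $n\ge2$, there is some $(M,\FF,\phi)$ without closed orbits such that, for all choices of $\eta_L$ and $g_L$, both limits~\eqref{LJ} exist and neither of them vanishes on $\R^\times$. For $n\ge4$, $M$ and $\FF$ are orientable. For $n=2$, the preserved leaves are Klein bottles.
\end{thm}

So \cite[Theorems~1.3.9 and~1.3.10]{AKL24} fail for these examples. The cause is the factor $e^{\mu\varkappa_Lt}$ in~\eqref{exact}. Near $L$ we have $|\rho|^{-\mu}\phi^{t*}|\rho|^\mu=e^{\mu\varkappa_Lt}\phi^{t*}$, but this factor is absent from the indicial family used in \cite[Sections~7.2 and~7.4]{AKL24}. If it is deleted from~\eqref{exact}, then Theorem~\ref{t:limit} gives the two limits asserted there (with one choice for both if the preserved leaves are orientable, and with one choice for each otherwise). It cannot be removed by rescaling the action, since that would also rescale the terms of the closed orbits.

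\subsection{Short guide}

Section~\ref{s:tools} collects the facts about heat kernels. Section~\ref{s:M1} proves Theorem~\ref{t:exact}. The plan of computing the limit as $u\downarrow0$ and the variation in $u$ comes from \cite{AK02,AKL24} and Melrose \cite{Mel93}. We carry it out with a cut-off function, much as Mrowka, Ruberman and Saveliev do on periodic ends \cite{MRS16}. With the short Section~\ref{s:surface}, this already proves Theorem~\ref{t:trace}~(i).

The rest of Section~\ref{s:M0} proves Theorem~\ref{t:limit}. As in \cite{AKL21}, we separate small and large eigenvalues and compare the small complex with a finite one by integration. This method is due to Witten and Helffer--Sj\"ostrand \cite{Wit82,HS85}; see also \cite{BZ92,BH08}. Adding a large multiple of an exact Morse form is a device of Pajitnov \cite{Paj87}. The saving comes from never computing the constants $c_\pm$. We only show that they exist, and then move them with a local change of metric. (In \cite{AKL21}, a local change of $\eta_L$ is used for this purpose.)

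Section~\ref{s:counter} proves Theorem~\ref{t:counter}. The underlying phenomenon, that weighted cohomology on a periodic end changes at the roots of Alexander polynomials, is known from \cite{Mil02,MRS14}.

\section{Analytic tools}\label{s:tools}

Brackets denote supercommutators. Positive constants $C,c$ may change from line to line.

\subsection{Kernel estimates}

Let $(g_s,\beta_s)$ be a smooth family of metrics and closed $1$-forms on an $n$-manifold $Y$, with $s$ in a Euclidean ball. Assume that $g_0$ is complete and of bounded geometry, and that $g_s$, $g_s^{-1}$ and $\beta_s$ have bounded derivatives of all orders in $(s,y)$. Write $D=D_{\beta_s}$, and let $k_u(y,y')$ be the kernel of $e^{-uD^2}$. Let $\partial$ be any fixed derivative in $(s,y,y')$. The following is the method of Cheeger, Gromov and Taylor \cite{CGT82}; see \cite{Roe87} for foliations.

\begin{lem}\label{l:kernel}
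\begin{enumerate}
\item[(i)] For a Schwartz function $\psi$, the kernel $k$ of $\psi(D)$ satisfies $|\partial k|\le C\|\psi\|$ for some Schwartz seminorm.
\item[(ii)] Fix $U,R_0>0$, and let $0<u\le U$ and $R\ge R_0$. If $d(y,y')\ge R$, then $|\partial k_u(y,y')|\le Ce^{-cR^2/u}$. If two families are identified on $B(y',2R)$, then the difference of their heat kernels satisfies the same bound for $y\in B(y',R)$.
\end{enumerate}
The constants depend on the families only through their bounds. Moreover $c$ is independent of the bounds of $\beta_s$, and $C$ is polynomial in them.
\end{lem}

\begin{proof}
By the elliptic estimate, $\|(1+D^2)^{m/2}\cdot\|$ is equivalent to the Sobolev norm of order $m\in\Z$, with constants polynomial in the bounds of $\beta_s$. So $e^{i\xi D}$ is bounded on $H^m$, uniformly in $\xi$. By Duhamel's formula, its $s$-derivatives of order $j$ are $O((1+|\xi|)^j)$ as maps $H^{m+j}\to H^m$. Write
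\[
\psi(D)=(1+D^2)^{-l}\,\frac1{2\pi}\int\widehat{\psi_l}(\xi)\,e^{i\xi D}\,d\xi\;,\qquad\psi_l(x)=(1+x^2)^l\psi(x)\;,
\]
with $l$ large. Then every $s$-derivative of $\psi(D)$ maps $H^{-m}$ to $H^m$ with norm at most $C\|\psi\|$, and~(i) follows from the Sobolev embedding.

Next write $e^{-ux^2}=\psi'+\psi''$, where $\widehat{\psi'}$ is the Fourier transform of $e^{-ux^2}$, smoothly cut off to $|\xi|\le c'R$. Every seminorm of $\psi''$ is $O(e^{-cR^2/u})$. For small $c'$, finite propagation speed shows that the kernel of $\psi'(D)$ at $(\cdot,y')$ is supported in $B(y',R/2)$, and depends only on the family over $B(y',R)$. Apply~(i) to $\psi''$.
\end{proof}

\subsection{Local index formula}

Part~(i) of the next lemma is known \cite[Theorem~13.4]{BZ92}. All three parts follow from Patodi's counting argument \cite{Pat71}.

\begin{lem}\label{l:local}
Let $\alpha$ be a $1$-form and $\iota$ the contraction with a vector field. As $u\downarrow0$:
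\begin{enumerate}
\item[(i)] $\str k_u(y,y)\to e(g)(y)$, locally uniformly;
\item[(ii)] if $Y$ is closed, $\Str({\alpha\wedge}\,\delta_\beta e^{-u\Delta_\beta})=O(u^{-1/2})$;
\item[(iii)] if $Y$ is closed, $\partial_\epsilon|_{\epsilon=0}\Str({\alpha\wedge}\,e^{-u(\Delta_\beta+\epsilon\iota)})=O(u^{1/2})$.
\end{enumerate}
This holds locally uniformly in the parameters, with all their derivatives.
\end{lem}

\begin{proof}
Let $\varepsilon_i$ and $\iota_i$ be the exterior and interior products given by an orthonormal frame. An endomorphism of the exterior algebra has \emph{length} at most $l$ if it is a linear combination of products of at most $l$ of them. The supertrace vanishes in length less than $2n$. We have
\[
\Delta_\beta=\nabla^*\nabla+E\;,\qquad\delta_\beta=-\sum_i\iota_i\nabla_i+\sum_i(\Re\beta)_i\,\iota_i\;,
\]
where $\nabla$ is the Levi-Civita connection plus $i\Im\beta$. The curvature of $\nabla$ is independent of $\beta$ and has length at most $2$. The potential $E$ is the sum of the Weitzenb\"ock term, of length at most $4$, and a term of length at most $2$ that depends on $\Re\beta$.

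For any potential, symmetric or not, there is an expansion
\[
k_u(y,y')\sim(4\pi u)^{-n/2}e^{-d(y,y')^2/4u}\sum_{j\ge0}u^j\,\Theta_j(y,y')\;,
\]
which can be differentiated in $y$ and in the parameters. On the diagonal, $\Theta_j$ and $\nabla_y\Theta_j$ are universal polynomials in $E$, the curvatures and their covariant derivatives. They are homogeneous of weights $2j$ and $2j+1$, if $E$ and the curvatures have weight $2$ and a derivative has weight $1$ \cite[Chapter~2]{BGV04}, \cite[Section~4.1]{Gil95}. Thus each of their monomials has at most $j$ factors.

In~(i), a monomial of $\Theta_j$ that involves $\beta$ has length at most $4j-2$, so it does not contribute for $j\le n/2$. This reduces~(i) to the local Gauss--Bonnet theorem, the case $\beta=0$ \cite{Pat71}. In~(ii), the Gaussian has zero differential on the diagonal. So the coefficient of $u^{j-n/2}$ has length at most $4j+2$, and contributes only if $j-n/2\ge-1/2$. In~(iii), one factor comes from $\iota$. So the length is at most $4(j-1)+2$, and we need $j-n/2\ge1/2$.
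\end{proof}

\subsection{Supertraces on closed manifolds}

Let $(L,g)$ be closed and connected, and let $\eta$, $\theta$ and $\alpha$ be closed real $1$-forms. Take $\beta=z\eta+i\theta$, and abbreviate $\delta=\delta_\beta$ and $\Delta=\Delta_\beta$. By Lemma~\ref{l:local}~(ii),
\[
\zeta^\alpha(z,\theta,u)=\int_0^u\Str\big({\alpha\wedge}\,\delta e^{-v\Delta}\big)\,dv
\]
is defined, and it is smooth in $(z,\theta)$ when $\theta$ varies in a finite-dimensional space. Write $\zeta=\zeta^\eta$; thus $\zeta_L(z,u)=\zeta(z,0,u)$ for $\eta=\eta_L$. We often omit $(z,\theta)$. Let $\sN$ be the degree operator, and $\iota$ the adjoint of ${\eta\wedge}$. Then
\[
\partial_z\Delta=[{\eta\wedge},\delta]\;,\qquad\partial_{\bar z}\delta=\iota\;,\qquad\partial_{\bar z}\Delta=[d_\beta,\iota]\;.
\]
Since $\Str$ vanishes on supercommutators, any function $h$ and smoothing operator $B$ satisfy
\begin{equation}\label{parts}
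\Str(h\,[d_\beta,B])=-\Str({dh\wedge}\,B)\;,\qquad\Str({\alpha\wedge}\,[d_\beta,B])=0\;.
\end{equation}

Part~(ii) below is a version of Quillen's curvature computation \cite{Qui85}, and part~(iii) appears in \cite{AKL21}.

\begin{lem}\label{l:ids}
\begin{enumerate}
\item[(i)] $\zeta^{dh}(u)=\Str(he^{-u\Delta})-\int_Lh\,e(g)$.
\item[(ii)] $\partial_{\bar z}\zeta^\alpha(u)=\Str({\alpha\wedge}\,S_u)$, where $S_u=\int_0^ue^{-(u-v)\Delta}\,\iota\,e^{-v\Delta}\,dv$.
\item[(iii)] $u\Str({\eta\wedge}\,\delta e^{-u\Delta})=-\partial_z\Str(\sN e^{-u\Delta})$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{parts} with $B=\delta e^{-u\Delta}$, we have $\partial_u\Str(he^{-u\Delta})=\Str({dh\wedge}\,\delta e^{-u\Delta})$. With Lemma~\ref{l:local}~(i), this gives~(i).

By Duhamel's formula, $\partial_{\bar z}e^{-u\Delta}=-[d_\beta,S_u]$. Also $\partial_uS_u=\iota e^{-u\Delta}-\Delta S_u$. Hence
\[
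\partial_{\bar z}(\delta e^{-u\Delta})=\iota e^{-u\Delta}-\delta\,[d_\beta,S_u]=\partial_uS_u+[d_\beta,\delta S_u]\;.
\]
Multiply by ${\alpha\wedge}$, use~\eqref{parts} and integrate. There is no term at $u=0$ by Lemma~\ref{l:local}~(iii), because $S_u=-\partial_\epsilon|_{\epsilon=0}\,e^{-u(\Delta+\epsilon\iota)}$. This gives~(ii).

Finally, $\partial_z\Str(\sN e^{-u\Delta})=-u\Str(\sN\,[{\eta\wedge},\delta]\,e^{-u\Delta})$. Moving $\delta$ around the supertrace gives $\Str(\sN\delta\,{\eta\wedge}\,e^{-u\Delta})=-\Str((\sN-1)\,{\eta\wedge}\,\delta e^{-u\Delta})$, and~(iii) follows.
\end{proof}

\begin{lem}\label{l:det}
Suppose that $a>0$ is not an eigenvalue of $\Delta$ for $(z,\theta)$ in an open set $O$. Let $\Pi$ be the spectral projection of $[0,a)$, and let $\tau_k$ be the product of the eigenvalues in $(0,a)$ of $\delta d_\beta$ on $k$-forms. Then $\int_0^\infty\Str({\eta\wedge}\,\delta e^{-u\Delta}(1-\Pi))\,du$ is smooth on $O$. On any open subset where the Betti numbers of $d_\beta$ are constant, $\zeta(u)$ converges in the $C^\infty$ topology to some $\zeta(\infty)$ as $u\uparrow\infty$, and
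\[
\int_0^\infty\Str({\eta\wedge}\,\delta e^{-u\Delta}\Pi)\,du=\sum_k(-1)^{k+1}\,\partial_z\ln\tau_k\;.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{l:kernel}~(i), the kernel of $e^{-u\Delta}(1-\Pi)$ and its derivatives decay exponentially as $u\uparrow\infty$. This gives the first assertion. Where the Betti numbers are constant, the nonzero spectrum is locally bounded away from zero, so $\delta e^{-u\Delta}$ decays in the same way. There, the orthogonal projection $\Pi_k$ onto the image of $d_\beta\Pi$ in degree $k+1$ is smooth, and $\tau_k$ is the determinant of $\Delta$ on that image. Since $\Pi_k\delta=0$,
\[
\partial_z\ln\tau_k=\Tr(\Pi_k\,\partial_z\Delta\,\Delta^{-1}\Pi_k)=\Tr({\eta\wedge}\,\delta\Delta^{-1}\Pi_k)\;.
\]
It remains to note that $\delta\Pi=\sum_k\delta\Pi_k$.
\end{proof}

\subsection{The measures $Z_{L,\mu,u}$}\label{s:measures}

Let $\Gamma\subset\R$ be the group of periods of $\eta=\eta_L$, regarded as a quotient of $H_1(L;\Z)$. Choose a vector space $\VV$ of closed real $1$-forms that is identified with $\operatorname{Hom}(\Gamma,\R)$ by taking periods. From now on, $\alpha\in\VV$ is the form cohomologous to $\eta$.

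If two forms $\beta$ differ by an imaginary form with periods in $2\pi i\Z$, their operators are conjugate by a function of modulus one. Therefore, for $\theta\in\VV$:
\begin{equation}\label{gauge}
\parbox{0.82\textwidth}{all the above supertraces and eigenvalues depend only on $\mu$ and on the class of $\theta+\lambda\alpha$ in the torus $\widehat\Gamma=\operatorname{Hom}(\Gamma,\R/2\pi\Z)$.}
\end{equation}
In particular, Lemma~\ref{l:local}~(ii) is uniform in $\lambda$. Expand $\zeta(\mu,\theta,u)=\sum_{\gamma\in\Gamma}\zeta_\gamma(\mu,u)\,e^{-i\theta(\gamma)}$. Fourier inversion in~\eqref{Z} gives
\begin{equation}\label{atoms}
Z_{L,\mu,u}=\frac2{|\varkappa_L|}\sum_{\gamma\in\Gamma}\zeta_\gamma(\mu,u)\,\delta_{\gamma/\varkappa_L}\;.
\end{equation}
So this is a finite measure. Moreover, convergence of the functions $\zeta(\mu,\cdot,u)$ in $C^\infty(\widehat\Gamma)$ implies convergence of the measures in total variation.

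\section{Contribution from $M^1$}\label{s:M1}

Fix $w$, $f$, a compact interval $I\supset\supp f$ and an upper bound for $u$. Write $P_u=P_{\mu,u,f}$ and
\[
B_u=\int_\R\phi_w^{t*}\,\delta_we^{-u\Delta_w}f(t)\,dt\;.
\]
Since $d_w$ commutes with $\phi_w^{t*}$ and $\Delta_w$, we have $\partial_uP_u=-[d_w,B_u]$. The same operators are defined on the whole cylinder $\R\times L$, using~\eqref{end}, $g_L$ and $w=\mu_Lr$.

\subsection{Schwartz kernels}

Let $K_u$ be the kernel of $P_u$ on $M^1$, and $K_u^L$ its kernel on $\R\times L$.

\begin{lem}\label{l:compare}
These kernels are smooth. For fixed $u$, all their derivatives are $O(e^{-c\,d(p,q)^2})$. If $p$ and $q$ lie in the same end of $L$ and $r(q)\ll0$, then
\[
|\partial(K_u-K_u^L)(p,q)|\le Ce^{-c\,r(q)^2/u}\;.
\]
The same is true for the kernels of $B_u$.
\end{lem}

\begin{proof}
Let $Y_p$ be the leaf through $p$, $d^\FF$ the leafwise distance, and $k_u$ the heat kernel of $\Delta_w$ on the leaves. The map $\R\times Y_p\to M^1$, $(t,y)\mapsto\phi^t(y)$, is a local diffeomorphism that pulls back $\omega$ to $dt$. Hence
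\begin{equation}\label{series}
K_u(p,q)=\sum_{t:\ \phi^t(p)\in Y_q}f(t)\,\phi_w^{t*}k_u(\phi^t(p),q)\;.
\end{equation}

Outside a compact set, the metric, the foliation, the flow and $dw$ are invariant by translations in $r$. So $M^1$ and its leaves have bounded geometry, and $\phi^t$ and $w\circ\phi^t-w$ have bounded derivatives for $t\in I$. For the same reason, Lemma~\ref{l:kernel} applies uniformly to the families obtained by pulling back $g_\FF$ and $d_\FF w$ to a leaf with the maps $\phi^s$, $|s|\le1$. The parameter $s$ accounts for the transverse derivatives. Thus every term of~\eqref{series} extends smoothly near $(p,q)$, and its derivatives satisfy the bounds of that lemma.

Now we count terms. There is some $c>0$ such that $d^\FF(\phi^t(p),p)\ge c$ whenever $0<|t|\le c$. Otherwise an orbit segment and a leafwise path would form a short, hence contractible, loop on which $\omega$ has integral $t\ne0$. Leafwise balls grow at most exponentially, so at most $Ce^{CR}$ values $t\in I$ satisfy $d^\FF(\phi^t(p),q)\le R$. For $R\ge1$, the terms with $d^\FF(\phi^t(p),q)\ge R$ therefore add up to at most
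\begin{equation}\label{tail}
\sum_{j\ge0}Ce^{C(R+j)}e^{-c(R+j)^2/u}\le C'e^{-c'R^2/u}\;,
\end{equation}
and likewise for their derivatives. Since $d(p,q)\le d^\FF(\phi^t(p),q)+C$, this proves the smoothness and the decay.

For the comparison, take $R=c_1|r(q)|$ with $c_1>0$ small. Then the leafwise ball of radius $2R$ around $q$ stays in the end, even after flowing for a bounded time. The terms with $d^\FF(\phi^t(p),q)<R$ are indexed by the same $t$ on $M^1$ and on the cylinder. Compare them with Lemma~\ref{l:kernel}~(ii), and bound the others by~\eqref{tail}. The operator $B_u$ only involves one more derivative.
\end{proof}

A \emph{smoothing b-pseudodifferential operator} is one whose kernel is smooth on the blow-up of $\boldsymbol M^2$ along the squares of the boundary components, and vanishes to infinite order at the left and right boundaries \cite{Mel93}. The kernel $K_u^L$ depends on $r(p)$ and $r(q)$ only through $r(p)-r(q)=\ln(\rho(p)/\rho(q))$, and it decays in this variable faster than any exponential, with all derivatives. So it has that form. Subtract from $K_u$ these kernels, cut off to the squares of the ends. By Lemma~\ref{l:compare}, all derivatives of the remainder are $O(e^{-c(r(p)^2+r(q)^2)})$, where $r$ is extended smoothly to $M^1$. Thus the remainder vanishes to infinite order at the boundary of $\boldsymbol M^2$. This proves the first assertion of Theorem~\ref{t:exact}.

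\subsection{Operators on the cylinders}

On $\R\times L$, leafwise forms are forms on $L$ depending on $r$, and $d_\FF=d_L+{\eta_L\wedge}\,\partial_r$. Let $z=\mu_L+i\lambda$. On the forms $e^{i\lambda r}\varphi$, with $\varphi$ a form on $L$, the operators $d_w$, $\delta_w$ and $\phi_w^{t*}$ act as $d_{z\eta_L}$, $\delta_{z\eta_L}$ and $e^{z\varkappa_Lt}$. By uniqueness of bounded solutions of the heat equation on the leaves, $e^{-u\Delta_w}$ acts as $e^{-u\Delta_{z\eta_L}}$. Let
\[
\tilde f(z)=\int_\R e^{z\varkappa_Lt}f(t)\,dt\;,
\]
which is a Schwartz function of $\lambda$. Fourier inversion in $r$ and the McKean--Singer formula give, for every $r$,
\begin{align}
\int_{\{r\}\times L}\str K_u^L(p,p)&=\frac1{2\pi}\int_\R\chi(L)\,\tilde f(z)\,d\lambda=\frac{\chi(L)}{|\varkappa_L|}\,f(0)\;,\label{modelP}\\
\int_{\{r\}\times L}\str({\eta_L\wedge}\,B_u)(p,p)&=\frac1{2\pi}\int_\R\partial_u\zeta_L(z,u)\,\tilde f(z)\,d\lambda\;.\label{modelB}
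\end{align}
Here the densities on the diagonal are divided by $|dr|$.

\subsection{The limit of $\bStr P_u$ as $u\downarrow0$}

Take $\psi\in C^\infty(\R)$ with $\psi=0$ on $(-\infty,-1]$ and $\psi(x)+\psi(-x)=1$. For large $R$, let $\chi_R\in C^\infty_{\mathrm c}(M^1)$ be $\psi(r+R)$ on the ends and $1$ elsewhere. On $M^1$, we write $\Str$ for the integral of the pointwise supertrace over the diagonal. Let $b=2\sum_L\chi(L)/|\varkappa_L|$. By Lemma~\ref{l:compare} and~\eqref{modelP},
\begin{equation}\label{cutoff}
\bStr P_u=\Str(\chi_RP_u)-bRf(0)+O(e^{-cR^2/u})\;.
\end{equation}
Similarly, the Gauss--Bonnet theorem on every $L$ gives
\begin{equation}\label{cutoffchi}
\bchi=\int_{M^1}\chi_R\,e(g_\FF)\,|\omega|-bR\;.
\end{equation}

\begin{prop}\label{p:small}
$\bStr P_u\to\langle\GG,f\rangle$ as $u\downarrow0$.
\end{prop}

\begin{proof}
Fix $R$, and consider~\eqref{series} with $q=p\in\supp\chi_R$. The terms with $d^\FF(\phi^t(p),p)\ge1$ contribute $O(e^{-c/u})$ by~\eqref{tail}. In any other term, $t$ is the integral of $\omega$ on a loop of bounded length in a fixed compact set, so it belongs to a finite set. The flow saturations of the leaves are open and partition $M^1$. Hence, if $\phi^t$ preserves one leaf of a component $X$ of $M^1$, it preserves all leaves of $X$. We are left with finitely many integrals
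\[
f(t)\int_X\chi_R(p)\,\str\big(\phi_w^{t*}k_u(\phi^t(p),p)\big)\;.
\]
Those with $t=0$ have total limit $(\bchi+bR)f(0)$, by Lemma~\ref{l:local}~(i) and~\eqref{cutoffchi}.

Let $t\ne0$. The fixed points of $\phi^t$ in $X$ form the closed orbits $c$ with $t=k\ell(c)$ for some $k\in\Z^\times$. These orbits avoid the ends by~\eqref{end} and are simple, so there are finitely many of them. Away from them, the integrand tends uniformly to zero. A small tube around $c$ is a union of leafwise discs centered at the points of $c$, and its total transverse measure is $\ell(c)$. On every disc we make the computation of Atiyah and Bott \cite{AB67}: rescale normal coordinates by $\sqrt u$ and use the leading term of the heat expansion. The weight $e^{w\circ\phi^t-w}$ is $1$ at the center. So the integral on the disc tends, uniformly along $c$, to
\[
\det(1-\phi^t_*)\int_{\R^n}(4\pi)^{-n/2}e^{-|(1-\phi^t_*)x|^2/4}\,dx=\epsilon_c(k)\;.
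\]
Now apply~\eqref{cutoff}.
\end{proof}

\subsection{Variation of $\bStr P_u$ with respect to $u$}

Since $\chi_R$ has compact support, integration by parts gives $\Str[d_w,\chi_RB_u]=0$. Therefore
\[
\partial_u\Str(\chi_RP_u)=-\Str(\chi_R\,[d_w,B_u])=\Str({d_\FF\chi_R\wedge}\,B_u)\;.
\]
On each of the two ends of $L$ we have $d_\FF\chi_R=\psi'(r+R)\,\eta_L$, with $\int\psi'=1$. Integrate from $u_0$ to $u$ and let $R\uparrow\infty$. By Lemma~\ref{l:compare},~\eqref{modelB} and~\eqref{cutoff},
\[
\bStr P_u-\bStr P_{u_0}=\sum_L\frac1\pi\int_\R\big(\zeta_L(z,u)-\zeta_L(z,u_0)\big)\,\tilde f(z)\,d\lambda\;.
\]
Now let $u_0\downarrow0$. We have $\zeta_L(z,u_0)=O(u_0^{1/2})$ uniformly in $\lambda$, and $\tilde f(z)$ is the Fourier transform of $e^{\mu_L\varkappa_Lt}f$ at $-\varkappa_L\lambda$. So Proposition~\ref{p:small} gives~\eqref{exact}, and Theorem~\ref{t:exact} is proved.

\section{Contribution from the preserved leaves}\label{s:M0}

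Fix $L$, and write $\eta=\eta_L$ and $g=g_L$.

\subsection{Duality and the case of surfaces}\label{s:surface}

Let $Q_k(z)$ be the trace of $e^{-u\Delta_{z\eta}}$ on $k$-forms, and let $Q=\sum_k(-1)^kk\,Q_k$. Recall that $\sum_k(-1)^kQ_k=\chi(L)$. Complex conjugation gives $Q_k(z)=Q_k(\bar z)$. If $L$ is orientable, the Hodge star gives $Q_{n-k}(z)=Q_k(-\bar z)$. If moreover $n$ is even, it follows that $Q(z)+Q(-z)=n\chi(L)$. Then Lemma~\ref{l:ids}~(iii) yields
\begin{equation}\label{even}
\zeta_L(-z,u)=\zeta_L(z,u)\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:surface}]
Since $\eta$ is coclosed, on functions we have
\[
\Delta_{z\eta}=\Delta_0-2i\lambda\,\eta^\sharp+|z|^2|\eta|^2\;,
\]
where $\eta^\sharp$ is the vector field dual to $\eta$. This is unchanged when $z$ is replaced with $-\bar z$. Thus $Q_2(z)=Q_0(-\bar z)=Q_0(z)$, and $Q=\chi(L)+Q_2-Q_0$ is constant. By Lemma~\ref{l:ids}~(iii), $\zeta_L=0$.
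\end{proof}

With Theorem~\ref{t:exact}, this gives $T_{\mu,u}=\GG$ for all $\mu$ and $u$, which proves Theorem~\ref{t:trace}~(i).

\subsection{Choice of $\eta$}\label{s:choice}

We use the notation of Section~\ref{s:measures}. Take a Morse function $h_0$ on $L$ with critical points $p_1,\dots,p_m$, of indices $k_1,\dots,k_m$, such that $h_0(p_1)<\dots<h_0(p_m)$. Take disjoint closed balls $U_j$ around them in Morse coordinates. After subtracting exact forms from a basis of $\VV$, we can assume that all forms in $\VV$ vanish on these balls.

Let $\widetilde L\to L$ be the covering with group $\Gamma$. Fix lifts $\tilde p_j$, and let $D_j$ be the lift through $\tilde p_j$ of the descending disc of $U_j$.

\begin{lem}\label{l:chains}
There are smooth singular chains $c_j=D_j+b_j$ in $\widetilde L$, with $b_j$ supported in $\{h_0<h_0(p_j)\}$, that span a subcomplex over $\Z[\Gamma]$.
\end{lem}

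\begin{proof}
Let $\widetilde L_j=\{h_0<h_0(p_{j+1})\}$ for $0\le j<m$, and $\widetilde L_m=\widetilde L$. By Morse theory, $H_\bullet(\widetilde L_j,\widetilde L_{j-1})$ is the free $\Z[\Gamma]$-module generated by $D_j$. Suppose that $c_1,\dots,c_{j-1}$ span a subcomplex $C_{j-1}$ whose inclusion in the chains of $\widetilde L_{j-1}$ is a quasi-isomorphism. Since $\partial D_j$ is a cycle in $\widetilde L_{j-1}$, there is a chain $b_j$ in $\widetilde L_{j-1}$ with $\partial(D_j+b_j)\in C_{j-1}$. The five lemma completes the induction.
\end{proof}

Take $h=Ch_0$ and $\eta=\alpha+dh$, and let $F$ be a primitive of $\eta$ on $\widetilde L$. Since the chains have compact support, we can fix $C$ so large that the zeros of $\eta$ are just the points $p_j$, and
\begin{equation}\label{below}
F<F(\tilde p_j)\quad\text{on }\supp b_j\;.
\end{equation}
We require the same for $-\eta$, with chains constructed from $-h_0$. No metric has been used so far. Rescale the Morse coordinates $x=(x_-,x_+)$ so that, on $U_j$,
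\[
h=h(p_j)+\tfrac12\big(|x_+|^2-|x_-|^2\big)\;,\qquad D_j=\{x_+=0\}\;.
\]
Let $g$ be any metric that is Euclidean in these coordinates near every $p_j$.

\subsection{The small eigenvalues}

Take $\beta=\mu\eta+i\theta$, with $\mu\gg0$ and $\theta\in\VV$. A function of $(\mu,\theta)$ is called \emph{negligible} if all its derivatives are $O(\mu^{-N})$ for every $N$, locally uniformly in $\theta$. For forms and kernels, this is required in every $C^l$ norm. By~\eqref{gauge}, $\partial_\lambda$ acts on supertraces and eigenvalues as a derivative in $\theta$.

We recall Witten's localization \cite[Chapter~11]{CFKS87}. Take smooth functions with $\chi_0^2+\dots+\chi_m^2=1$ such that, for $j\ge1$, $\chi_j$ equals $1$ near $p_j$ and is supported in the Euclidean part of $U_j$. On $\supp\chi_j$, $\Delta$ is a harmonic oscillator. Its kernel is spanned by $e^{-\mu|x|^2/2}dx_-$, and the rest of its spectrum lies in $[2\mu,\infty)$. On forms supported in $\supp\chi_0$,
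\[
\Delta=\Delta_{i\theta}+\mu^2|\eta|^2+O(\mu)\ge c\mu^2\;.
\]
Since $\Delta=\sum_j\chi_j\Delta\chi_j-\sum_j|d\chi_j|^2$, we get $\Delta\ge\mu$ on a subspace of codimension $m$. On the other hand, the forms
\[
\sigma_j=(\mu/\pi)^{n/4}\chi_j\,e^{-\mu|x|^2/2}\,dx_-\qquad(1\le j\le m)
\]
are orthonormal up to negligible terms, and $\Delta\sigma_j$ and $\delta\sigma_j$ are negligible. By the min-max principle, $\Delta$ has $m$ eigenvalues that tend to zero, and the others are at least $\mu$.

Let $\Pi$ be the spectral projection of $[0,1)$. We have
\[
\Pi\sigma_j-\sigma_j=\frac1{2\pi i}\oint_{|s|=1}s^{-1}(s-\Delta)^{-1}\Delta\sigma_j\,ds\;.
\]
By the elliptic estimate, these resolvents and their derivatives in $(\mu,\theta)$ are bounded by powers of $\mu$ on every Sobolev space. So $\Pi\sigma_j-\sigma_j$ is negligible. The Gram--Schmidt process then gives an orthonormal basis $\sigma'_j$ of the image of $\Pi$ with $\sigma'_j-\sigma_j$ negligible. Consequently,
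\begin{equation}\label{negl}
\delta\Pi,\quad\Delta\Pi,\quad{\alpha\wedge}\,\Pi\quad\text{and}\quad\Pi\,{\alpha\wedge}\quad\text{have negligible kernels.}
\end{equation}
Also, apply Lemma~\ref{l:kernel}~(i) to $e^{-ux^2}$, cut off to $x^2\ge\mu/2$. For every derivative $\partial$ of the kernel, we get some $N$ with
\begin{equation}\label{large}
\big|\partial\big(e^{-u\Delta}(1-\Pi)\big)\big|\le C\mu^Ne^{-u\mu/4}\qquad(u\ge\mu^{-1/2})\;.
\end{equation}

\begin{lem}\label{l:tau}
For $\mu\gg0$, the Betti numbers of $d_\beta$ do not depend on $(\mu,\theta)$. Moreover, for some constants $a_k$, $r_k$ and $C_k$ independent of $g$, the functions $\tau_k$ of Lemma~\ref{l:det}, with $a=1$, satisfy
\[
\ln\tau_k=2a_k\mu+r_k\ln\mu+C_k+\text{negligible}\;.
\]
\end{lem}

\begin{proof}
Let $G=\mu F+iF_\theta$, where $F_\theta$ is a primitive of $\theta$ on $\widetilde L$, linear in $\theta$. For a $k$-form $\varphi$ on $L$, let $\Phi\varphi$ be the vector with components
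\[
(\Phi\varphi)_j=\int_{c_j}e^{G-G(\tilde p_j)}\varphi\qquad(k_j=k)\;.
\]
Write $\partial c_j=\sum_{l,\gamma}n_{jl\gamma}\,\gamma\cdot c_l$, a finite sum. By Stokes' theorem, $\Phi d_\beta=\boldsymbol d\,\Phi$, where
\[
\boldsymbol d_{jl}=e^{G(\tilde p_l)-G(\tilde p_j)}\sum_{\gamma\in\Gamma}n_{jl\gamma}\,e^{\mu\gamma+i\theta(\gamma)}\;.
\]
In $(\Phi\sigma'_l)_j$, the integral on $b_j$ is negligible by~\eqref{below}. Up to a negligible term, the integral on $D_j$ is Gaussian if $l=j$, and zero otherwise. So the matrix of $\Phi$ in the basis $\sigma'_l$, in degree $k$, is $(\mu/\pi)^{n/4-k/2}(1+\text{negligible})$. Hence the matrix of $d_\beta$ on the image of $\Pi$, in degree $k$, is
\begin{equation}\label{matrix}
(\mu/\pi)^{1/2}\,(1+\text{negligible})\,\boldsymbol d\,(1+\text{negligible})\;.
\end{equation}

Every minor of $\boldsymbol d$ is a single exponential times a finite sum $\sum_\gamma n_\gamma e^{\mu\gamma+i\theta(\gamma)}$. If that sum is not identically zero, the largest real number $\gamma$ with $n_\gamma\ne0$ dominates. Then the minor has the form $Ce^{a\mu+i\nu(\theta)}(1+\text{negligible})$, with $C\ne0$, $a\in\R$ and $\nu$ real linear. Thus the rank $r_k$ of $\boldsymbol d$ in degree $k$ is constant for $\mu\gg0$, which gives the first assertion.

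Let $a_k$ be the largest exponent $a$ among the minors of order $r_k$. The number $\tau_k$ is the sum of the squared moduli of the minors of order $r_k$ of~\eqref{matrix}. By the Cauchy--Binet formula, it equals $\mu^{r_k}e^{2a_k\mu}(C'+\text{negligible})$ for some $C'>0$.
\end{proof}

\subsection{The limit as $u\uparrow\infty$ and $\mu\uparrow\infty$}

\begin{prop}\label{p:limit}
For $\mu\gg0$, $\zeta(\mu,\cdot,u)\to\zeta(\mu,\cdot,\infty)$ in $C^\infty(\widehat\Gamma)$ as $u\uparrow\infty$. As $\mu\uparrow\infty$, $\zeta(\mu,\cdot,\infty)$ tends in $C^\infty(\widehat\Gamma)$ to a real constant $\boldsymbol z_+$. The number $\boldsymbol z_++\int_Lh\,e(g)$ does not change if $g$ is modified on a compact subset of the interior of $U_1\setminus\{p_1\}$.
\end{prop}

\begin{proof}
The first assertion follows from Lemmas~\ref{l:det} and~\ref{l:tau}. Write $\approx$ for equality up to negligible terms. In the integral defining $\zeta(\infty)$, the part with $\Pi$ and $u\le1$ is negligible by~\eqref{negl}. The part with $1-\Pi$ and $u\ge1$ is negligible by~\eqref{large}. So the same lemmas give
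\[
\zeta(\infty)\approx\sum_k(-1)^{k+1}\Big(a_k+\frac{r_k}{2\mu}\Big)+\zeta^{dh}(1)+\zeta^\alpha(1)\;.
\]
We have $e^{-\Delta}\approx\Pi$. Thus, by Lemma~\ref{l:ids}~(i),
\[
\zeta^{dh}(1)+\int_Lh\,e(g)\approx\sum_j(-1)^{k_j}\langle h\sigma_j,\sigma_j\rangle\;.
\]
This sum is independent of $\theta$, and it tends to $\sum_j(-1)^{k_j}h(p_j)$.

It remains to treat $\zeta^\alpha(1)$. By~\eqref{negl} and~\eqref{large}, $\zeta^\alpha(1)\approx\zeta^\alpha(\mu^{-1/2})$. Let $u\le\mu^{-1/2}$. By Lemma~\ref{l:kernel}~(ii), the pointwise supertrace of ${\alpha\wedge}\,\delta e^{-u\Delta}$ at $y$ depends only on the operator over a small fixed ball around $y$, up to an error whose derivatives are $O(\mu^Ne^{-c\sqrt\mu})$. Over such a ball, $\theta$ can be removed by conjugating with a function of modulus one, which does not affect the pointwise supertrace. Hence
\[
\zeta^\alpha(\mu,\theta,1)\approx A(\mu):=\zeta^\alpha(\mu,0,1)\in\R\;.
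\]
For the same reason, modifying $g$ away from $\supp\alpha$ changes $A$ by a negligible term.

In particular, $\partial_\lambda\zeta^\alpha(1)$ is negligible. Since $\partial_\mu=2\partial_{\bar z}-i\partial_\lambda$, Lemma~\ref{l:ids}~(ii) gives
\[
A'(\mu)\approx2\int_0^1\Str\big({\alpha\wedge}\,e^{-(1-v)\Delta}\,\iota\,e^{-v\Delta}\big)\,dv\;.
\]
By~\eqref{negl} and~\eqref{large}, the trace norms of ${\alpha\wedge}\,e^{-\Delta/2}$ and $e^{-\Delta/2}\,{\alpha\wedge}$ are $O(\mu^{-N})$ for all $N$. One of $v$ and $1-v$ is at least $1/2$, so the same bound holds for the integrand. Thus $A'$ is integrable at infinity, and $A(\mu)$ has a limit $A(\infty)$. We obtain
\[
\boldsymbol z_++\int_Lh\,e(g)=\sum_k(-1)^{k+1}a_k+\sum_j(-1)^{k_j}h(p_j)+A(\infty)\;.
\]
No term on the right is affected by the stated modification of $g$.
\end{proof}

\subsection{Prescription of the limit}

\begin{lem}\label{l:prescribe}
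Let $n$ be even, and let $g$ be Euclidean on $U_1$. By modifying $g$ on a compact subset of the interior of $U_1\setminus\{p_1\}$, we can give any real value to $\int_Lh\,e(g)$.
\end{lem}

\begin{proof}
The point $p_1$ is the minimum, so $h=h(p_1)+\varrho^2/2$ on $U_1$, where $\varrho=|x|$. Consider the metrics $a(\varrho)^{-2}d\varrho^2+b(\varrho)^2g_{S^{n-1}}$, where $a,b>0$, and $a=1$ and $b=\varrho$ near the center and near the boundary. Let $q=ab'$. The curvature operator is diagonal in a polar frame. The sectional curvature is $-aq'/b$ on radial planes, and $(1-q^2)/b^2$ on planes tangent to the spheres. So the integral of the Euler density along the spheres is
\[
-C_n\,q'(1-q^2)^{n/2-1}\,d\varrho=d\big(\Xi(q)\big)\;,\qquad\Xi(q)=C_n\int_q^1(1-v^2)^{n/2-1}\,dv\;,
\]
for some $C_n>0$. Since $\Xi(1)=0$, integration by parts gives
\[
\int_{U_1}h\,e(g)=-\int\varrho\,\Xi(ab')\,d\varrho\;.
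\]
The polynomial $\Xi$ has odd degree $n-1$. Fix $b$ so that $b'$ takes both signs. Take $a=1+s\varphi_\pm$ with $s\ge0$, where $\varphi_\pm\ge0$ is a bump function supported in $\{\pm b'>0\}$. The integral becomes a polynomial in $s$. The two polynomials have the same value at $s=0$ and leading coefficients of opposite signs. Together they take all real values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Replacing $(z,\eta)$ with $(-z,-\eta)$ changes the sign of $\zeta$. So Proposition~\ref{p:limit}, applied to $-\eta$ and $-h$, gives a constant limit $\boldsymbol z_-$ as $\mu\downarrow-\infty$, and $\boldsymbol z_-+\int_Lh\,e(g)$ has the same invariance. By~\eqref{atoms}, the stated limits hold with $c_\pm=2\boldsymbol z_\pm/|\varkappa_L|$. Lemma~\ref{l:prescribe} lets us add the same arbitrary real number to $\boldsymbol z_+$ and $\boldsymbol z_-$. If $L$ is orientable, then $\boldsymbol z_+=\boldsymbol z_-$ by~\eqref{even}.
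\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trace}~(ii)]
For every $L$, choose $\eta_L$ and $g_L$ as in Theorem~\ref{t:limit}, with $c_++c_-=0$. By~\eqref{exact}, the measure inside the limit~\eqref{LJJ} is
\[
\GG+\sum_Le^{-s|\varkappa_Lt|}\big(H(t)\,Z_{L,\mu(s)_L}+H(-t)\,Z_{L,-\mu(s)_L}\big)\;.
\]
The exponential is at most $1$, and it equals $1$ at $t=0$. So the term of every $L$ tends to $\frac12(c_++c_-)\delta_0=0$ in total variation. Hence $L_{J,J'}=\GG$.
\end{proof}

\section{Counterexamples to the uncorrected formula}\label{s:counter}

\subsection{The foliations}

For $n=2$, let $A=-1\in\operatorname{GL}(1,\Z)$. For even $n\ge4$, take $A\in\operatorname{SL}(n-1,\Z)$ with no eigenvalue of modulus one; for instance, a direct sum of companion matrices of $x^3-x-1$ and $x^2-3x+1$. In both cases, $A^*$ has a simple eigenvalue $e^{-z_0}$ on the total cohomology of the torus $N=\R^{n-1}/\Z^{n-1}$. For $n\ge4$, take the product of the eigenvalues of $A$ outside the unit circle.

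Let $L$ be the quotient of $\R\times N$ by $(\tau,x)\mapsto(\tau-1,Ax)$, and let $\alpha=d\tau$. The cohomology of $d_{z\alpha}$ fits in the Wang sequence
\[
\cdots\to H^k(L,d_{z\alpha})\to H^k(N)\xrightarrow{1-e^zA^*}H^k(N)\to H^{k+1}(L,d_{z\alpha})\to\cdots
\]
So it vanishes outside a discrete set $\Sigma$ contained in a strip $|\mu|<\mu_0$. At $z_0\in\Sigma$, it has dimension one in two consecutive degrees and vanishes in the others.

On $M=(\R/2\pi\Z)_s\times L$, let $\FF$ be defined by the integrable form $ds-(\sin s)\,\alpha$, and let $\phi$ be the flow of $(\sin s)\,\partial_s$. Off $\{\sin s=0\}$, the foliation is defined by the closed invariant form $ds/\sin s-\alpha$, so $\phi$ is foliated. It has no closed orbits. The preserved leaves are $L_+=\{s=0\}$ and $L_-=\{s=\pi\}$. The coordinates $\rho=\tan(s/2)$ and $\rho=\cot(s/2)$ give the form required in Section~\ref{s:ingredients}, with $\varkappa_{L_\pm}=\pm1$ and $[\eta_{L_\pm}]=\pm[\alpha]$.

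\subsection{Proof of Theorem~\ref{t:counter}}

Choose any metrics and any representatives $\eta_{L_\pm}$. By Lemma~\ref{l:det}, $\zeta_\pm(z)=\zeta_{L_\pm}(z,\infty)$ is defined outside $\pm\Sigma$, and it is $2\pi i$-periodic by~\eqref{gauge}. It is holomorphic by Lemma~\ref{l:ids}~(ii), because $S_u\to0$ in trace norm as $u\uparrow\infty$ when $\Delta$ is invertible.

Apply Lemma~\ref{l:det} near $z_0$, with $a$ small. The image of $\Pi$ has dimension one in two consecutive degrees. So $\zeta_+$ is the sum of a smooth function and $\pm\partial_z\ln\tau_k$, where $\tau_k>0$ on a punctured disc and $\tau_k\to0$ at $z_0$. The real function $\ln\tau_k$ is unbounded near $z_0$, and therefore so is its gradient. Hence $\zeta_+$ is unbounded near $z_0$.

On the half-plane $\mu>\mu_0$, take the Laurent expansions $\zeta_\pm(z)=\sum_{k\in\Z}q_k^\pm e^{-kz}$. By~\eqref{exact} and~\eqref{atoms},
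\[
T_{\mu,\infty}=\bchi\,\delta_0+2\sum_{k\in\Z}\big(q_k^++q_{-k}^-\big)\,\delta_k\;.
\]
This does not depend on $\mu>\mu_0$, so it equals $L_{J'}$.

Suppose that it vanishes on $\R^\times$; that is, $q_k^+=-q_{-k}^-$ for all $k\ne0$. Both series converge for arbitrarily large $\mu$, so $q_k^\pm$ decays faster than any exponential as $k\to-\infty$. Then $q_k^+$ also does so as $k\to+\infty$. Thus the series of $\zeta_+$ defines an entire function, which equals $\zeta_+$ on the connected set $\C\setminus\Sigma$. This contradicts the unboundedness near $z_0$. The same argument on $\mu<-\mu_0$ applies to $L_J$. \qed

\begin{rem}
For the flat Klein bottle and $\eta_{L_\pm}=\pm\alpha$, everything is explicit. Separation of variables gives $Q_0-Q_2=\sum_{m\in\Z}(-1)^me^{-u|z+i\pi m|^2}$, and then $\zeta_\pm(z)=-1/\sinh z$ by Lemma~\ref{l:ids}~(iii). So $Z_{L_\pm,\mu}\to0$ as $|\mu|\to\infty$, and nevertheless
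\[
L_J=-L_{J'}=4\sum_{k\ \mathrm{odd}}\delta_k\;.
\]
This agrees with the cohomological meaning of $L_J$ and $L_{J'}$. The leaves in each of the two components of $M^1$ are cylinders $\R\times S^1$, and $\phi^1$ reverses the circle. Its Lefschetz number is $2$ in ordinary cohomology and $-2$ in compactly supported cohomology.
\end{rem}

\end{document}
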